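\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathfrak U}
\newcommand{\RR}{\mathbb R}
\newcommand{\HF}{\mathrm{HF}}

\title{Cauchy sequences of norms and the failure of Morley's theorem for isomorphism of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

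\begin{document}
\maketitle

\begin{abstract}{\small
Morley's categoricity theorem holds for elementary classes of Banach spaces when uniqueness is understood up to isometry. We show that it fails for uniqueness up to isomorphism, and for uniqueness up to $C$-isomorphism whenever $C>1$. Given such a $C$ and $1<p<\infty$, $p\neq2$, we renorm $L_p$ so that its elementary class behaves as follows. In a strong limit density any two members are $C$-isomorphic, while every other infinite density has two members that are not isomorphic. So categoricity transfers neither upward nor downward, however large the cardinals are. More generally, every first-order two-cardinal spectrum is the non-categoricity spectrum of an elementary class of Banach spaces.

The new norm is the normed colimit, in the sense of Clementino, Hofmann and Tholen, of a Cauchy sequence of renormings of arbitrarily small total length. Every step of the sequence can be recovered from the colimit, and this remains true in all ultrapowers. In this way the norm alone carries a prescribed structure in a countable language.}
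\end{abstract}

{\small{\em Mathematics Subject Classification:} 03C35, 03C66, 46B03; 18D20, 46B08, 46B26.

{\em Keywords:} normed category, Cauchy sequence, normed colimit, Banach--Mazur distance, ultraproduct, elementary class, categoricity, two-cardinal model.}

{\footnotesize\tableofcontents}

\section{Introduction}

Let every linear map $f$ between Banach spaces count as a morphism, bounded or not, and give it the value
\begin{equation}\label{lognorm}
|f|=\max\{0,\log\|f\|\}\in[0,\infty].
\end{equation}
The result is a normed category in the sense of Lawvere \cite{Law73}. It has a theory of convergence, due to Clementino, Hofmann and Tholen \cite{CHT}, and it carries the logarithmic Banach--Mazur distance
\[
d(X,Y)=\inf\{\,|f|+|f^{-1}| : f\colon X\to Y\text{ a linear bijection}\,\},
\]
which is finite exactly when $X$ and $Y$ are isomorphic.

Model theory compares spaces differently. Two Banach spaces are \emph{elementarily equivalent} if they have isometric ultrapowers. A class $\K$ of Banach spaces is \emph{elementary} if it is closed under isometry, ultraproducts and ultraroots. Write $\K_\lambda$ for its members of density $\lambda$. Ben Yaacov \cite{BY05} and Shelah and Usvyatsov \cite{SU11} extended Morley's theorem \cite{Mor65} to this setting: if the members of $\K_\lambda$ are pairwise isometric for one uncountable $\lambda$, then they are so for every uncountable $\lambda$. Banach spaces are more often classified up to isomorphism, which leads to the problem treated here.
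\begin{quote}
\emph{If the members of $\K_\lambda$ are pairwise isomorphic for one uncountable $\lambda$, must this be so for all uncountable $\lambda$, or at least for all large $\lambda$?}
\end{quote}

The closest earlier results concern distance zero. Shelah and Usvyatsov \cite{SU19} proved that the nonseparable members of an isometrically categorical class are prime over a Hilbert basis. The examples of Henson and Raynaud \cite{HR16} are sums of a separable space and a Hilbert space. Ben Yaacov \cite{BY08} studied separable categoricity up to arbitrarily small perturbations, and Hanson \cite{Han20} showed that uncountable categoricity in that sense makes all nonseparable models approximately saturated. For abstract elementary classes, eventual transfer of categoricity has recently been announced in \cite{OAI26}. We know of no earlier answer to the question above.

Our answer is negative, even when a bound on the distances is prescribed. Let $\varepsilon>0$ and $1<p<\infty$, $p\neq2$. We prove in ZFC:
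\begin{itemize}
\item There is a space $X$ isomorphic to $L_p[0,1]$ such that, for the class $\K$ of spaces elementarily equivalent to $X$, the diameter of $\K_\lambda$ is at most $\varepsilon$ if $\lambda$ is a strong limit cardinal, and $\K_\lambda$ has two non-isomorphic members otherwise (Theorem \ref{main}).
\item For every countable first-order theory with an infinite predicate $U$, there is an elementary class with the same dichotomy, the second case occurring exactly when the theory has a model of size $\lambda$ in which $U$ is smaller (Theorem \ref{spectra}).
\end{itemize}
The bound $\varepsilon$ can be arbitrarily small, but not $0$. The question for Banach--Mazur distance zero is not decided here.

From \cite{CHT} we take the language for describing our norm, a convergent series of seminorms, as the normed colimit of a sequence of maps that need not preserve the structure, but whose values (\ref{lognorm}) form a Cauchy sequence. Section 2 isolates sequences whose normed colimits commute with ultraproducts. In Section 3 we construct one whose colimit determines each of its steps. In Section 4 we use the steps to store countably many relations and functions in a single norm. Sections 5--7 apply this to $L_p$-spaces, and an appendix supplies a definability criterion.

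Two ideas are borrowed. Controlling the isometries of a space by a small renorming goes back at least to Bellenot \cite{Bel86} and Jarosz \cite{Jar88}; we need such control in all ultrapowers at once. The cardinal arithmetic is that of Silver's pseudo-elementary class which is categorical exactly in the strong limit cardinals (see \cite{Kei71}). Silver's class is defined with extra predicates, whereas our spaces have nothing but their linear structure and norm.

\section{Banach spaces as a normed category}

Throughout, we fix $1<p<\infty$ with $p\neq2$, and $0<\varepsilon\le1$. Spaces are real, subspaces are closed, and isometries are linear and surjective. The closed unit ball of $X$ is $B_X$.

\begin{definition}[{\cite[Sections 5, 6]{CHT}}]
A sequence $(s_{m,n}\colon X_m\to X_n)_{m\le n}$ is \emph{Cauchy} if $\inf_M\sup_{n\ge m\ge M}|s_{m,n}|=0$. A \emph{normed colimit} of it is an ordinary colimit cocone $(\gamma_n\colon X_n\to X)$ such that $|f|=\limsup_n|f\gamma_n|$ for all morphisms $f$ with domain $X$.
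\end{definition}

Among semi-normed spaces every Cauchy sequence has a normed colimit, but the colimit of Banach spaces need not be Banach \cite[Section 8]{CHT}. We use the following special case, in which the inverse maps are controlled as well.

\begin{proposition}\label{colimit}
Let $(\delta_n)$ be a summable sequence of positive reals, and put $\tau_n=\sum_{m\ge n}\delta_m$. Let $N_0,N_1,\dots$ be norms on a vector space $E$, with $N_0$ complete and
\[
N_n\le N_{n+1}\le N_n+\delta_nN_0 .
\]
Then the identity maps between the spaces $(E,N_n)$ form a Cauchy sequence. Its normed colimit is the Banach space $(E,N)$ with $N=\sup_nN_n$, and $|\gamma_n|\le\tau_n$, $|\gamma_n^{-1}|=0$. For a family of such sequences with the same $(\delta_n)$, an ultraproduct of the colimits is the colimit of the ultraproducts.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{sandwich}
N_n\le N\le(1+\tau_n)N_n .
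\end{equation}
This gives the completeness of $N$, the Cauchy condition and the bounds on $\gamma_n^{\pm1}$. The cocone consists of linear bijections, so it is an ordinary colimit. It is normed because $|f|\le|f\gamma_n|\le|f|+\tau_n$. For a family, (\ref{sandwich}) holds uniformly. Hence all the ultraproducts have the same underlying vector space, and their norms again satisfy (\ref{sandwich}).
\end{proof}

We regard a Banach space as a metric structure whose sorts are its balls of integer radius. All languages are countable.

\begin{facts}[{\cite[Sections 5, 7, 9]{BBHU}}]\label{logic}
(1) (Keisler--Shelah.) Two metric structures have the same theory if and only if they have isomorphic ultrapowers with respect to some common ultrafilter. In particular, each is then an elementary substructure of an ultrapower of the other.

(2) (L\"owenheim--Skolem.) A subset of density at most $\lambda\ge\aleph_0$ is contained in an elementary substructure of density at most $\lambda$.

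(3) A closed set $D\subseteq M^n$ is \emph{definable} if its distance function is a uniform limit of formulas. Infima and suprema over $D$ then preserve definability. If $M'\preceq M$ contains the parameters, the same formulas define $D\cap M'^n$ in $M'$, and quantification over $D$ restricts to quantification over $D\cap M'^n$.
\end{facts}

\section{A normed colimit that determines its sequence}

A norm is \emph{smooth} if it is G\^ateaux differentiable away from $0$. Let $V\neq0$ be a Banach space with a smooth norm, and let $\alpha_0,\alpha_1,\dots$ be smooth norms on $V$ with
\begin{equation}\label{alpha}
\tfrac12\|x\|\le\alpha_j(x)\le2\|x\| .
\end{equation}
Consider the linear surjections $q_j\colon V\oplus V\to V$ given by
\[
q_0(x,y)=x,\qquad q_1(x,y)=y,\qquad q_j(x,y)=x-\frac{y}{j-1}\quad(j\ge2).
\]
Their kernels are nonzero, and any two of them meet only in $0$. Let $N_0$ be the norm of $V\oplus_pV$, and put
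\[
w_j=\varepsilon\,100^{-j-1},\qquad \sigma_j=w_j\,\alpha_j\circ q_j,\qquad N_{j+1}=N_j+\sigma_j .
\]
Since $\sigma_j\le4w_jN_0$, Proposition \ref{colimit} applies. We denote the normed colimit by $Z$. Its norm $N=N_0+\sum_j\sigma_j$ satisfies
\begin{equation}\label{close}
N_0\le N\le(1+\varepsilon/2)N_0 .
\end{equation}

\begin{proposition}\label{rigid}
Every isometry of $Z$ has the form $h\oplus h$, where $h$ is a linear bijection of $V$ preserving all the norms $\alpha_j$.
\end{proposition}

\begin{proof}
For $k,z\in Z$ with $k\ne0$, measure the failure of smoothness at $k$ by
\[
J_k(z)=\lim_{t\downarrow0}\frac{N(k+tz)+N(k-tz)-2N(k)}{2t}.
\]
The corresponding quotient for $N_0$ tends to $0$, since $N_0$ is smooth. The quotient for $\sigma_j$ lies between $0$ and $\sigma_j(z)$. It tends to $0$ if $q_jk\neq0$, and it equals $\sigma_j(z)$ if $q_jk=0$. By dominated convergence, $J_k=\sigma_j$ if $k\in\ker q_j$, and $J_k=0$ if $k$ lies in none of the kernels.

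Let $\theta$ be an isometry of $Z$. Then $J_{\theta k}\circ\theta=J_k$, so for every $j$ there is an $i$ with $\sigma_i\circ\theta=\sigma_j$. The supremum of $\sigma_j$ on $B_Z$ lies in $[w_j/4,\,4w_j]$; for the lower bound, test a vector $(x,0)$ or $(0,x)$ and use (\ref{alpha}) and (\ref{close}). These intervals are pairwise disjoint, so $i=j$.

In particular, $\theta$ maps each of $\ker q_0=0\oplus V$, $\ker q_1=V\oplus0$ and the diagonal $\ker q_2$ onto itself. Hence $\theta=h\oplus h$ for a linear bijection $h$. Now $q_j\theta=hq_j$, and $q_j$ is onto, so $\sigma_j\circ\theta=\sigma_j$ gives $\alpha_j\circ h=\alpha_j$.
\end{proof}

\section{Marked spaces}

\begin{definition}
A \emph{marked space} $\W=(W,Y,(F_n)_n)$ consists of
\begin{itemize}
\item a uniformly convex and uniformly smooth Banach space $W$;
\item a nonempty set $Y\subseteq B_W$ whose points have mutual distance at least $1$;
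\item a sequence of partial maps $F_n$ from finite powers of $Y$ to $B_W$.
\end{itemize}
We regard $\W$ as a metric structure with a discrete sort $Y$, the inclusion $Y\to B_W$, the domains of the $F_n$, and the maps $F_n$ extended by $0$. A relation on $Y$ is listed among the $F_n$ as the domain of a map with constant value $0$.
\end{definition}

We pass from $\W$ to a sequence of smooth norms in three steps.

First we replace the marking by subsets of $B_W$. For $\bar y\in Y^k$ and $v\in B_W$ put
\[
c(\bar y,v)=\sum_{i=1}^k4^{-i}y_i+4^{-k-1}v\ \in B_W .
\]
If $\bar y$ and $\bar y'$ first differ at place $i$, then
\begin{equation}\label{digits}
\|c(\bar y,v)-c(\bar y',v')\|\ \ge\ 4^{-i}-2\sum_{j>i}4^{-j}\ =\ 4^{-i}/3 .
\end{equation}
So $c$ is injective on $Y^k\times B_W$, and each of the sets
\[
D_0=\{0\},\qquad D_1=Y,\qquad D_{n+2}=\{c(\bar y,F_n\bar y):\bar y\in\operatorname{dom}F_n\}
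\]
is uniformly discrete.

Next we replace these sets by seminorms. Let $V=\RR e\oplus_pW$ with $\|e\|=1$. This space is uniformly convex and uniformly smooth. For $b\in B_W$ let $\varphi_b$ be the unique functional of norm $1$ with $\varphi_b(e+b)=\|e+b\|$. Put
\[
s_n(x)=\sup_{b\in D_n}|\varphi_b(x)|,\qquad C_n=\Big\{\pm\frac{e+b}{\|e+b\|}:b\in D_n\Big\},
\]
with $\sup\emptyset=0$. The set $C_n$ is closed. If $x$ is a unit vector and $s_n(x)>1-\delta>0$, then $\|x+c\|>2-\delta$ for some $c\in C_n$. Uniform convexity therefore gives
\begin{equation}\label{contact}
C_n=\{x\in V:\|x\|=s_n(x)=1\}.
\end{equation}

Finally we smooth the norms $\beta_n=\|\cdot\|+s_n$ by the usual infimal convolution:
\[
\beta_{n,m}(x)=\inf_{u\in V}\big(\beta_n(u)^2+m\|x-u\|^2\big)^{1/2}\qquad(m\ge1).
\]

\begin{lemma}\label{smooth}
Each $\beta_{n,m}$ is a smooth norm satisfying \emph{(\ref{alpha})}, and $\lim_m\beta_{n,m}=\beta_n$ pointwise.
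\end{lemma}

\begin{proof}
The function $\beta_{n,m}$ is the quotient norm of an $\ell_2$-sum under the addition map. Its dual norm is therefore
\[
\beta_{n,m}^*(\varphi)=\big(\beta_n^*(\varphi)^2+\|\varphi\|^2/m\big)^{1/2}.
\]
This norm is strictly convex because the norm of $V^*$ is, so $\beta_{n,m}$ is smooth. From $\frac12\|\varphi\|\le\beta_n^*(\varphi)\le\|\varphi\|$ we get
\[
\tfrac12\|\varphi\|\le\beta_{n,m}^*(\varphi)\le\sqrt2\,\|\varphi\|
\qquad\text{and}\qquad
\beta_n^*\le\beta_{n,m}^*\le(1+4/m)^{1/2}\beta_n^* .
\]
The remaining claims follow by duality.
\end{proof}

Let $\alpha_0$ be the norm of $V$, and let $\alpha_1,\alpha_2,\dots$ list the $\beta_{n,m}$ in an order fixed once and for all. We write $Z(\W)$ for the normed colimit of Section 3.

\begin{proposition}\label{functor}
{\em(1)} Let $(\W_i)$ be marked spaces of the same signature, with common moduli of uniform convexity and smoothness. Then every ultraproduct $\W=\prod_\UU\W_i$ is a marked space, and $Z(\W)=\prod_\UU Z(\W_i)$ canonically.

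{\em(2)} Every isometry of $Z(\W)$ has the form $\pm(h\oplus h)$, where $h$ is an isometry of $V$ that fixes $e$ and restricts to an automorphism of $\W$.
\end{proposition}

\begin{proof}
(1) The moduli and the separation of $Y$ pass to the ultraproduct, and $D_n$ is the ultraproduct of the corresponding sets for the $\W_i$. For $b=[b_i]$, uniqueness of norming functionals gives $\varphi_b[x_i]=\lim_\UU\varphi_{b_i}(x_i)$. Hence $s_n$ commutes with the ultraproduct. So does $\beta_{n,m}$, since its infimum may be restricted to $\|u\|\le2\|x\|$. Thus every $N_j$ commutes with the ultraproduct, and Proposition \ref{colimit} gives the same for $N$.

(2) By Proposition \ref{rigid} and Lemma \ref{smooth}, the isometry is $h\oplus h$, where $h$ preserves the norm of $V$ and all $s_n$. By (\ref{contact}), $hC_n=C_n$ for all $n$. Since $C_0=\{\pm e\}$, a change of sign achieves $he=e$. Then $\varphi_0h=\varphi_0$, so $h$ preserves $W=\ker\varphi_0$.

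For $b\in W$, the normalization of $e+b$ lies in $C_n$ exactly when $b\in D_n$. As $h(e+b)=e+hb$, we obtain $hD_n=D_n$. In particular $hY=Y$. Since $hc(\bar y,v)=c(h\bar y,hv)$ and $c$ is injective, $h$ maps the graph of each $F_n$ onto itself.
\end{proof}

\begin{theorem}\label{coding}
For every elementary subspace $X$ of the Banach space $Z(\W)$ there is an elementary substructure $\W'=(W',Y',(F_n')_n)$ of $\W$ such that $X=V'\oplus V'$, where $V'=\RR e\oplus W'$. In particular,
\[
d(X,\ \ell_p^2\oplus_pW'\oplus_pW')\le\varepsilon/2 .
\]
\end{theorem}

\begin{proof}
Identify $V$ with $V\oplus0$. By Proposition \ref{functor}(1), the ultrapowers of $Z(\W)$ are the spaces $Z(\W^\UU)$, so part (2) describes their isometries. All of them preserve the set $\{\pm e\}$. By Lemma \ref{beth} this set is definable without parameters. Hence it meets $X$, and $e\in X$.

An isometry of $Z(\W^\UU)$ that fixes $e$ commutes with the maps $(x,y)\mapsto(x,0)$ and $(x,y)\mapsto(y,x)$. It also preserves the ultrapowers of the norm $N_0$, of $W$, of $Y$ and of the graphs of the $F_n$. By Lemma \ref{beth}, these maps, this norm and these sets are all definable in $Z(\W)$ from the parameter $e$.

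Consequently $X$ is closed under the two maps, so $X=V'\oplus V'$ for a subspace $V'$ of $V$. As $e\in V'$, we have $V'=\RR e\oplus W'$ with $W'=V'\cap W$. Put $Y'=Y\cap W'$. The discrete metric of $Y$ is $\min\{1,\|y-y'\|\}$, and $F_n$ and its domain are obtained by quantifying over the graph of $F_n$. By Facts \ref{logic}(3), $(W',Y')$ is a substructure of $\W$, and every formula of $\W$ translates into a definable predicate of $Z(\W)$ whose interpretation in $X$ is the same formula evaluated in that substructure. So the substructure is elementary. The estimate follows from (\ref{close}).
\end{proof}

\section{Marked $L_p$-spaces}

By an \emph{$L_p$-space} we mean a Banach space isometric to $L_p(\nu)$ for some measure $\nu$.

\begin{facts}\label{Lp}
(1) The class of $L_p$-spaces is closed under ultraproducts and elementary subspaces \cite{Hen76}. Its members have common moduli of uniform convexity and smoothness.

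(2) (Maharam; see \cite[\S\S14, 15]{Lac74}.) Every $L_p$-space is isometric to an $\ell_p$-sum of spaces each of which is $\RR$ or $L_p(\{\pm1\}^\kappa)$ with $\kappa$ infinite. The latter space has density $\kappa$.

(3) (\cite{Lam58}.) Since $p\ne2$, two functions $a,b\in L_p(\nu)$ satisfy $ab=0$ if and only if
\[
\|a+b\|^p+\|a-b\|^p=2\|a\|^p+2\|b\|^p .
\]
We write $a\perp b$ for this equation. Thus $(a+b)\perp(a-b)$ says that $a$ and $b$ have the same absolute value almost everywhere.
\end{facts}

For infinite sets $U\subseteq Y$ let
\[
L(Y,U)=\ell_p\big(Y;L_p(\{\pm1\}^U)\big)=L_p\big(Y\times\{\pm1\}^U\big).
\]
We identify $y\in Y$ with the indicator function $1_y$ of $\{y\}\times\{\pm1\}^U$, and we write $r_u$ for the $u$-th coordinate function. Call a vector \emph{simple} if it is a finite rational combination of functions $1_y\prod_{u\in J}r_u$ with $J\subseteq U$ finite. The simple vectors are dense, and there are $|Y|$ of them.

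\begin{definition}\label{standard}
A \emph{standard marking} of $W=L(Y,U)$ is obtained as follows. Choose a map $f$ from $Y$ onto the set of simple vectors in $B_W$. For each $y\in Y$, choose an injection $\iota_y\colon U\to U$ such that $f(y)$ does not depend on the coordinates in $\iota_y(U)$. Put
\[
g(y,u)=f(y)\,r_{\iota_y(u)}\qquad(y\in Y,\ u\in U).
\]
The marking consists of $Y$, the relation $U$, the maps $f$ and $g$, and any countably many further relations on $Y$.
\end{definition}

A standard marking has the following properties, for $y,y'\in Y$ and $u,u'\in U$:
\begin{itemize}
\item[(P1)] $W$ is an $L_p$-space, and $U$ is infinite;
\item[(P2)] $f(Y)$ is dense in $B_W$;
\item[(P3)] $y\perp y'$ if $y\ne y'$;
\item[(P4)] $(g(y,u)+f(y))\perp(g(y,u)-f(y))$;
\item[(P5)] $\|g(y,u)-g(y,u')\|\ge\|f(y)\|$ if $u\ne u'$.
\end{itemize}
For (P5), independence of the coordinates shows that the $p$-th power of the left side is $2^{p-1}\|f(y)\|^p$. All five properties pass to ultraproducts and elementary substructures. This follows from Facts \ref{Lp}(1) for the first half of (P1), and the other conditions are first-order.

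\begin{proposition}\label{nogap}
Let a marked space satisfy \emph{(P1)--(P5)}. Then $W$ has density $\lambda=|Y|$. If also $|U|=\lambda$, then $W$ is isometric to $L(\lambda,\lambda)$.
\end{proposition}

\begin{proof}
The density is at least $|Y|$ because $Y$ is separated, and at most $|Y|$ by (P2).

Assume $|U|=\lambda$, and represent $W$ as in Facts \ref{Lp}(2). Let $P$ be the projection onto one summand, and let $x$ be a unit vector in that summand. Choose $y$ with $\|f(y)-x\|<1/4$. By (P4), $g(y,u)$ and $f(y)$ have the same absolute value. Since $P$ is multiplication by an indicator function,
\[
\|(1-P)g(y,u)\|=\|(1-P)f(y)\|<1/4 .
\]
With (P5) this gives, for $u\ne u'$,
\[
\|Pg(y,u)-Pg(y,u')\|>3/4-1/2=1/4 .
\]
So the unit ball of the summand contains a separated set of size $\lambda$. Every summand is therefore $L_p(\{\pm1\}^\lambda)$, and there are at most $\lambda$ summands.

If $\lambda=\aleph_0$, then $W$ and $L(\lambda,\lambda)$ are both isometric to $L_p[0,1]$. Otherwise use (P3). A summand is built on a probability space, so it meets the supports of only countably many of the $\lambda$ disjoint vectors $y$. Hence there are exactly $\lambda$ summands.
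\end{proof}

\begin{proposition}\label{gap}
Let $\W$ be a standard marking of $L(Y,U)$ with $|U|<|Y|=\lambda$. Then $Z(\W)$ has density $\lambda$, and some Banach space of density $\lambda$ is elementarily equivalent but not isomorphic to it.
\end{proposition}

\begin{proof}
Put $\mu=|U|$. By (\ref{close}), $Z(\W)$ is isomorphic to an $\ell_p$-sum of $\lambda$ nonzero spaces of density at most $\mu$. Suppose that this sum has a subspace $H$ isomorphic to $\ell_2(\lambda)$. For a countable set $I$ of indices, the points of the partial sum over $I$ are separated by $\mu$ functionals. Any $\mu$ functionals on $\ell_2(\lambda)$ vanish together at some nonzero vector. So $H$ contains a unit vector that vanishes on $I$. Every vector has countable support, and induction yields a sequence of disjointly supported unit vectors in $H$. They span $\ell_p$, which is not isomorphic to a Hilbert space. Hence $Z(\W)$ contains no isomorphic copy of $\ell_2(\lambda)$.

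On the other hand, $Z(\W)$ contains a copy of $\ell_2$ by Khintchine's inequality. An ultrapower by a regular ultrafilter on $\lambda$ therefore contains a copy of $\ell_2(\lambda)$. By Facts \ref{logic}(2), so does an elementary subspace of density $\lambda$ of that ultrapower.
\end{proof}

\section{Categoricity spectra of elementary classes}

Let $T$ be a consistent countable first-order theory with a unary predicate $U$ that is infinite in every model. We say that $T$ has a \emph{gap at} $\lambda$ if it has a model of size $\lambda$ in which $|U|<\lambda$.

\begin{theorem}\label{spectra}
There is an elementary class $\K$ of Banach spaces such that, for every infinite cardinal $\lambda$, the class $\K_\lambda$ is nonempty and:
\begin{itemize}
\item[{\em(1)}] if $T$ has no gap at $\lambda$, then $d(X,X')\le\varepsilon$ for all $X,X'\in\K_\lambda$;
\item[{\em(2)}] if $T$ has a gap at $\lambda$, then $\K_\lambda$ has two non-isomorphic members.
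\end{itemize}
\end{theorem}

\begin{proof}
We may assume that the language of $T$ is relational. For each model $(Y,U,\dots)$ of $T$, consider the standard markings $\W$ of $L(Y,U)$ whose further relations are those of the model. Let $\K$ consist of all spaces isometric to an elementary subspace of an ultraproduct of such spaces $Z(\W)$. This class is closed under ultraproducts and elementary subspaces, hence also under ultraroots. Ultrapowers and Facts \ref{logic}(2) show that each $\K_\lambda$ is nonempty.

(1) Let $X\in\K_\lambda$. By Proposition \ref{functor}(1) and Theorem \ref{coding}, there is an elementary substructure $\W'$ of an ultraproduct of our markings with
\[
d(X,\ \ell_p^2\oplus_pW'\oplus_pW')\le\varepsilon/2 .
\]
It satisfies (P1)--(P5), and its discrete sort $Y'$ is a model of $T$. By Proposition \ref{nogap}, $|Y'|=\lambda$. There is no gap at $\lambda$, so $|U'|=\lambda$, and $W'$ is isometric to $L(\lambda,\lambda)$. Thus all members of $\K_\lambda$ lie within $\varepsilon/2$ of the single space $\ell_p^2\oplus_pL(\lambda,\lambda)$.

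(2) Apply Proposition \ref{gap} to a model witnessing the gap.
\end{proof}

\begin{examples}\label{examples}
(1) Let $T$ say that $U$ is the whole universe. Then $\K_\lambda$ has diameter at most $\varepsilon$ for every infinite $\lambda$. Unlike the examples of \cite{HR16}, its nonseparable members are not isomorphic to a sum $E\oplus H$ of a separable space and a Hilbert space. Indeed, they contain $\ell_p(\lambda)$, and an operator $\ell_p(\lambda)\to E$ vanishes on all but countably many unit vectors. So $\ell_p$ would embed in $H$.

(2) Let $T$ say that the universe is linearly ordered, and that a ternary relation assigns to each $y$ an injection of the initial segment below $y$ into $U$. Its models satisfy $|Y|\le|U|^+$, and equality occurs for every infinite value of $|U|$. So, among uncountable cardinals, $\K$ is categorical up to isomorphism exactly in the limit cardinals. For instance, it is categorical in $\aleph_\omega$, but neither in $\aleph_1$ nor in $\aleph_{\omega+1}$.

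(3) Relative to a Mahlo cardinal, it is consistent that some sentence has a model with $(|Y|,|U|)=(\aleph_1,\aleph_0)$ and none with $(|Y|,|U|)=(\aleph_2,\aleph_1)$ \cite{Mit72}. Adding the axioms of (2) then gives a class that is categorical up to isomorphism in $\aleph_2$, but not in $\aleph_1$.
\end{examples}

\section{The elementary class of a single space}

The members of the classes above need not be elementarily equivalent, because $f$ and the $\iota_y$ were chosen arbitrarily. We now make these choices canonically. We count $\aleph_0$ as a strong limit cardinal.

Call a bipartite graph $G$ with sides $A$ and $B$ \emph{generic} if, for any two disjoint finite subsets of one side, some vertex on the other side is joined to all points of the first set and to no point of the second. Both sides are then infinite. By back and forth, any two countable generic graphs are isomorphic, with the sides preserved.

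\begin{lemma}\label{graphs}
If $\aleph_0\le\mu\le\lambda\le2^\mu$, there is a generic graph with $|A|=\lambda$ and $|B|=\mu$.
\end{lemma}

\begin{proof}
Start with $|A_0|=\lambda$ and $B_0=\emptyset$. By the Hewitt--Marczewski--Pondiczery theorem, the product space $2^{A_n}$ has a dense subset of size $\mu$. To form $B_{n+1}$, add a vertex for each member of this subset, joined to the points of $A_n$ where that member has value $1$. To form $A_{n+1}$, add a vertex for each finite subset of $B_{n+1}$, joined to the points of that subset. The union of these graphs is as required.
\end{proof}

For a set $A$ of atoms, let $\HF(A)$ be the least set that contains $A$ and has all its own finite subsets as elements. Ordered pairs and rationals are coded by finite sets in the usual way. Given a generic graph $G$, put
\[
Y=\HF(A\sqcup B),\qquad U=\HF(B).
\]

A finite partial function from $Y\times\{J\subseteq U:J\text{ finite}\}$ to $\mathbb Q$ is an element of $Y$. It also names a simple vector of $L(Y,U)$, by listing its coefficients. If $y$ is such a name and its vector has norm at most $1$, let $f(y)$ be that vector, and let $J_y$ be the union of the sets $J$ in the domain of $y$. Otherwise put $f(y)=0$ and $J_y=\emptyset$. Define
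\[
\iota_y(u)=(J_y,u)\in U .
\]
This pair has higher rank than every member of $J_y$, so Definition \ref{standard} applies.

We add one relation. For a finite set $K\subseteq B$, define a map $y\mapsto y^K$ from $Y$ to $U$ recursively by
\[
b^K=(0,b),\qquad a^K=(1,\{b\in K: b\text{ is joined to }a\}),\qquad y^K=(2,\{z^K:z\in y\}),
\]
for $b\in B$, $a\in A$ and sets $y$, respectively. Let $S\subseteq Y\times U$ consist of all pairs $(y,(K,y^K))$. We denote the resulting standard marking by $\W(G)$.

\begin{lemma}\label{canonical}
{\em(1)} Distinct elements of $Y$ have distinct $S$-sections in $U$.

{\em(2)} All the marked spaces $\W(G)$ are elementarily equivalent.
\end{lemma}

\begin{proof}
(1) Let $y\ne y'$, and let $A'$ be the finite set of atoms from $A$ that occur in $y$ or $y'$. By genericity, there is a finite $K\subseteq B$ in which the members of $A'$ have pairwise distinct sets of neighbours. By induction on rank, $z\mapsto z^K$ is injective on $\HF(A'\sqcup B)$. Hence $(K,y^K)$ lies in the section of $y$ and not in that of $y'$.

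(2) If $G'$ is a generic induced subgraph of $G$, then $\W(G')$ is naturally a substructure of $\W(G)$, since the definitions of $U,f,g,S$ give the same values in both. Every separable subset of $\W(G)$ lies in $\W(G')$ for some countable generic $G'\subseteq G$. Alternating this observation with Facts \ref{logic}(2), we find countable generic subgraphs $G_0\subseteq G_1\subseteq\cdots$ with an elementary substructure of $\W(G)$ between $\W(G_n)$ and $\W(G_{n+1})$ for each $n$. For $G_\omega=\bigcup_nG_n$, the structure $\W(G_\omega)$ is the closure of the union of this elementary chain. So $\W(G_\omega)\preceq\W(G)$. The graph $G_\omega$ is countable and generic, and isomorphic graphs give isomorphic marked spaces. Thus the theory of $\W(G)$ does not depend on $G$.
\end{proof}

\begin{theorem}\label{main}
There is a Banach space $X$ isomorphic to $L_p[0,1]$ with the following property. Let $\K$ be the class of spaces elementarily equivalent to $X$, and let $\lambda$ be an infinite cardinal.
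\begin{itemize}
\item[{\em(1)}] If $\lambda$ is a strong limit, then $d(X',X'')\le\varepsilon$ for all $X',X''\in\K_\lambda$.
\item[{\em(2)}] Otherwise $\K_\lambda$ has two non-isomorphic members.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\W=\W(G_0)$ for a countable generic graph $G_0$, and put $X=Z(\W)$. By (\ref{close}), $X$ is isomorphic to $\ell_p^2\oplus_pL_p[0,1]$, hence to $L_p[0,1]$.

(1) A space $X'\in\K_\lambda$ is, up to isometry, an elementary subspace of an ultrapower $X^\UU=Z(\W^\UU)$. Let $\W'\preceq\W^\UU$ be given by Theorem \ref{coding}. It satisfies (P1)--(P5), so $|Y'|=\lambda$ by Proposition \ref{nogap}. The statement of Lemma \ref{canonical}(1) is first-order, and therefore $\lambda\le2^{|U'|}$. Since $\lambda$ is a strong limit, $|U'|=\lambda$. By Proposition \ref{nogap} again,
\[
d\big(X',\ \ell_p^2\oplus_pL(\lambda,\lambda)\big)\le\varepsilon/2 .
\]
The same holds for $X''$.

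(2) Choose an infinite $\mu<\lambda\le2^\mu$ and a graph $G$ as in Lemma \ref{graphs}. Then $|U|=\mu$ and $|Y|=\lambda$ in $\W(G)$. By Lemma \ref{canonical}(2) and Facts \ref{logic}(1), $\W(G)$ and $\W$ have isomorphic ultrapowers. By Proposition \ref{functor}(1), $Z(\W(G))$ and $X$ have isometric ultrapowers. So $Z(\W(G))\in\K$, and Proposition \ref{gap} applies.
\end{proof}

\begin{corollary}
Let $C>1$. Morley's theorem fails for complete theories of Banach spaces if isometry is replaced by isomorphism, or by $C$-isomorphism. A single theory is categorical in both senses in a proper class of cardinals, and in neither sense in a proper class of cardinals.
\end{corollary}

\begin{proof}
Take $\varepsilon<\log C$ in Theorem \ref{main}.
\end{proof}

Two cases lie beyond our construction.

\begin{problem}
Let $\K$ be an elementary class of Banach spaces. If $\K_\lambda$ has diameter $0$ for one uncountable $\lambda$, does it have diameter $0$ for all of them? If the members of $\K_{\aleph_1}$ are pairwise isomorphic, does the same hold in every uncountable density?
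\end{problem}

\begin{remark}
The first question is the Banach--Mazur case of the problem studied in \cite{Han20}. For the classes of Theorem \ref{spectra} the second has a positive answer, because by Vaught's two-cardinal theorem a gap at any cardinal produces a gap at $\aleph_1$.
\end{remark}

\section{Appendix: Invariance implies definability}

The following is a standard form of the definability theorems of Beth and Svenonius; compare \cite[Section 9]{BBHU}.

\begin{lemma}\label{beth}
Let $Z$ be a Banach space, let $A\subseteq Z$ be finite, and let $P$ be a bounded uniformly continuous real function on a product of balls of $Z$. Suppose that, for every ultrafilter $\UU$, the extension $P^\UU$ is invariant under all isometries of $Z^\UU$ that fix $A$ pointwise. Then $P$ is a uniform limit of formulas with parameters in $A$.
\end{lemma}

\begin{proof}
Take a non-principal ultrafilter $\UU$ on $\mathbb N$, so that $(Z,P)^\UU$ is $\aleph_1$-saturated. Consider the set
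\[
\Gamma=\{(\mathrm{tp}(\bar z/A),\,P^\UU(\bar z)):\bar z\in\operatorname{dom}P^\UU\},
\]
where types are taken in the language of Banach spaces. It is a continuous image of a type space of $(Z,P)$ over $A$, hence compact.

Suppose that $\bar z$ and $\bar z'$ have the same type over $A$. By Facts \ref{logic}(1), some ultrapower of $Z^\UU$ has an isometry that fixes $A$ and sends $\bar z$ to $\bar z'$. That space is again an ultrapower of $Z$, so $P^\UU(\bar z)=P^\UU(\bar z')$.

Thus $\Gamma$ is the graph of a function on the type space over $A$, and this function is continuous because $\Gamma$ is compact. By the Stone--Weierstrass theorem it is a uniform limit of formulas.
\end{proof}

\end{document}
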